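# Cut the line first: a short proof that TrustGreedy is (1 − γ)-competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyar, Favrholdt, Kamali and Larsen proved that their algorithm TrustGreedy for online interval scheduling with predictions accepts at least OPT − η intervals. Here η is the largest number of pairwise disjoint mispredicted intervals. We give a three-paragraph proof of the same inequality for the same algorithm. The proof cuts the line into cells that depend only on the prediction, and counts the cells in which no accepted interval ends. As a by-product, the same guarantee is achievable for edge-disjoint paths in trees of maximum degree 3. It is not achievable for maximum degree 4.

## 1. The theorem and its background

### The problem

Number the edges of a path $1,\dots,m$. An *interval* is a nonempty set of consecutive edges, and it *ends* at its largest edge. Two intervals *meet* if they share an edge. For a family $X$ of intervals, $\mathrm{OPT}(X)$ is the largest number of pairwise disjoint members of $X$.

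An online algorithm is first given a predicted set $\hat I$ of intervals. The actual requests $I$ then arrive in arbitrary order. Each must be irrevocably accepted or rejected, and the accepted intervals must be pairwise disjoint. The profit is their number. The false positives, false negatives, error and normalized error are

$$
\mathrm{FP}=\hat I\setminus I,\qquad \mathrm{FN}=I\setminus\hat I,\qquad
\eta=\mathrm{OPT}(\mathrm{FP}\cup\mathrm{FN}),\qquad \gamma=\eta/\mathrm{OPT}(I).
$$

### The algorithm TrustGreedy [1]

Before any request arrives, repeatedly select an earliest-ending interval among the members of $\hat I$ that are disjoint from those already selected. Break ties arbitrarily, and stop when no such interval remains. The selected intervals $s_1,\dots,s_k$ form the initial *plan*. Requests are then handled as follows.

- **(R1)** A request that belongs to the plan is accepted.
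- **(R2)** An unpredicted request $r$ that meets no previously accepted interval is accepted if it meets no member of the plan, or if it meets exactly one and that member ends no earlier than $r$. It then enters the plan, replacing that member if there is one.

All other requests are rejected. Thus the plan is always a pairwise disjoint family, consisting of the intervals accepted so far together with the $s_i$ that have not been replaced. Write $\mathrm{TG}$ for the final profit.

> **Theorem 1** (Boyar, Favrholdt, Kamali and Larsen [1, Theorem 5]). For every prediction and every request sequence,
> $$\mathrm{TG}\ \ge\ \mathrm{OPT}(I)-\eta .$$
> That is, TrustGreedy is strictly $(1-\gamma)$-competitive.

### Previous work

Theorem 1 is the main result of [1]. That paper also shows that no deterministic algorithm has a better ratio for $0\le\gamma\le1$. For edge-disjoint paths in general graphs it obtains the ratio $1-2\gamma$, and shows that this is optimal for $\gamma\le 1/4$ on trees with vertices of degree 8.

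The proof of Theorem 1 in [1] is the only one I know. It maps an optimal solution, by a four-case rule, into the accepted intervals and an auxiliary family of errors. Three lemmas show that the map is well defined, that it is injective, and that the errors in its image are pairwise disjoint.

Later work concerns different models. Karavasilis [2] proves a bound that also reads $\mathrm{OPT}-\eta$, but for one-bit predictions and a different error measure, summed over requests. Antoniadis et al. [3] and Han [4] maximize the total accepted length.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which uses no outside result. It needs no map, injectivity argument or classification of the accepted intervals.

The remaining sections are supplements. Section 3 reproves the matching impossibility result of [1] for completeness. Section 4 applies the cell idea to trees and shows that the guarantee $\mathrm{OPT}-\eta$ is achievable for maximum degree 3 but not for maximum degree 4.

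## 2. Proof of Theorem 1

Let $p_1<\dots<p_k$ be the edges at which $s_1,\dots,s_k$ end, and put $p_0=0$. Define the disjoint *cells*

$$C_i=\{p_{i-1}+1,\dots,p_i\}\supseteq s_i\qquad(1\le i\le k).$$

Call a cell *idle* if no interval accepted during the entire run ends in it. At least $k-\mathrm{TG}$ cells are idle.

**Step 1. Every predicted interval contains one of $p_1,\dots,p_k$.** A predicted interval $x$ meets some selected interval, since otherwise the selection would not have stopped. Let $s_i$ be the first one it meets. Then $x$ was available when $s_i$ was selected, so $x$ ends no earlier than $p_i$. As $x$ meets $s_i$, it contains $p_i$.

**Step 2. If $C_i$ is idle, then $s_i$ is a false positive and no false negative lies inside $C_i$.** Accepting $s_i$, or an interval that replaces it, would mean accepting an interval that ends in $s_i\subseteq C_i$. So $s_i$ stays in the plan, unaccepted, throughout the run. By (R1), it is never requested. Accepted intervals avoid $p_i$, because the plan is pairwise disjoint, and they do not end in $C_i$, so they avoid $C_i$ altogether. Hence $s_i$ is the only member of the plan that ever meets $C_i$, and it ends at the last edge of $C_i$. A false negative inside $C_i$ would therefore be accepted by (R2), contradicting idleness.

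**Step 3. Count.** Take an optimal solution for $I$ and discard the at most $k$ intervals that contain one of $p_1,\dots,p_k$. The remaining intervals are false negatives by Step 1. Each lies inside any cell that it meets, so by Step 2 none meets an idle cell. Now add the false positive $s_i$ from each idle cell $C_i$. The result is a pairwise disjoint subfamily of $\mathrm{FP}\cup\mathrm{FN}$, so

$$
\eta\ \ge\ \bigl(\mathrm{OPT}(I)-k\bigr)+\bigl(k-\mathrm{TG}\bigr)\ =\ \mathrm{OPT}(I)-\mathrm{TG}.\qquad\blacksquare
$$

### Comparison with the original proof

The idea of bounding $\eta$ by a disjoint family, made of planned intervals that never arrive and unpredicted intervals of an optimal solution, comes from [1]. Step 1 is the classical piercing property of the earliest-end greedy algorithm, usually attributed to Gallai. It plays the role of Lemma 1 of [1].

The cells replace the four-case map and Lemmas 2 and 3 of [1]. The original proof decides which accepted interval or error pays for each optimal interval. It must then rule out collisions between its cases, which requires tracking which interval replaced which. Here optimal intervals are never matched to accepted ones. Each solution is compared separately with the number $k$, which then cancels. The two kinds of errors are disjoint because one kind lies inside the idle cells and the other lies outside them.

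## 3. The ratio is optimal

The following statement and its construction are from [1, Theorem 3].

**Proposition 2.** For every deterministic algorithm, every $g\in[0,1]$ and every integer $c\ge2$, there is an instance with $\mathrm{OPT}\ge c^2$ and $|\gamma-g|\le 1/c$ on which the algorithm's profit satisfies $\mathrm{ALG}\le\mathrm{OPT}-\eta$.

*Proof.* Take $c^2$ disjoint blocks of $c$ edges each. In each block, predict two intervals: the whole block and its first edge. Fix $\ell\in\{0,\dots,c^2\}$ and process the blocks in order. In each of the first $\ell$ blocks, request the whole block.

- If it is rejected, move on. The block contributes $(0,1,1)$ to $(\mathrm{ALG},\mathrm{OPT},\eta)$.
- If it is accepted, request its $c$ single edges. The block contributes $(1,c,c-1)$.

In each later block, request exactly the two predicted intervals. Such a block contributes $(a,1,0)$ with $a\le1$. Summing over the blocks gives $\mathrm{ALG}\le\mathrm{OPT}-\eta$ and $\mathrm{OPT}\ge c^2$.

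We have $\gamma=0$ for $\ell=0$, and $\gamma\ge1-1/c$ for $\ell=c^2$. Passing from $\ell$ to $\ell+1$ leaves the run on the first $\ell$ blocks unchanged. It therefore raises $\eta$ by at most $c-1$ and does not lower $\mathrm{OPT}$, so it raises $\gamma$ by less than $1/c$. The least $\ell$ with $\gamma\ge g-1/c$ gives the required instance. ∎

## 4. By-products for trees

Step 3 uses only one accepted interval from each non-idle cell. This suggests an algorithm with no plan to update: *accept the first request that lies inside each cell*. That algorithm works beyond intervals. In this section $\mathrm{OPT}$, $\eta$ and $\gamma$ are defined as before, using the relevant notion of disjointness.

**Theorem 3.** A deterministic algorithm achieves $\mathrm{ALG}\ge\mathrm{OPT}(I)-\eta$ in each of the following settings.

**(a)** Requests are subtrees of a known tree, and accepted subtrees must be vertex-disjoint.

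**(b)** Requests are paths with at least one edge in a known tree of maximum degree at most 3, and accepted paths must be edge-disjoint.

*Proof.* (a) Root the tree. The *top* of a subtree is its vertex nearest the root. Repeatedly select a predicted subtree with deepest top among those disjoint from the ones already selected. This is Gavril's greedy rule [5]. Let $s_1,\dots,s_k$ be the selected subtrees and $p_1,\dots,p_k$ their tops.

Every predicted subtree $x$ contains some $p_i$. Indeed, let $s_i$ be the first selected subtree that meets $x$, say at a vertex $z$. Both $p_i$ and the top of $x$ lie on the path from $z$ to the root, and $p_i$ is at least as deep. So $p_i$ lies between $z$ and the top of $x$, and hence in $x$.

Delete the edge from each $p_i$ to its parent, if it has one. Let the cell $C_i$ be the resulting component that contains $p_i$. Its top is $p_i$, so the $k$ cells are disjoint. Since $s_i$ has top $p_i$ and contains no other $p_j$, it lies inside $C_i$.

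The algorithm accepts the first request inside each cell and rejects everything else. Exactly $k-\mathrm{ALG}$ cells then contain no request, and their subtrees $s_i$ are false positives.

At least $\mathrm{OPT}(I)-k$ members of an optimal solution contain no $p_j$. These are false negatives. Each lies inside any cell that it meets, so they avoid the cells containing no request. Hence $\eta\ge(\mathrm{OPT}(I)-k)+(k-\mathrm{ALG})$.

(b) We use a standard observation (cf. [6]). Subdivide every edge, and represent each path by the subtree formed by its interior vertices and the midpoints of its edges. Two paths with a common interior vertex each use two of its at most three edges, so they share an edge. Thus two paths share an edge exactly when their subtrees share a vertex, and (a) applies. ∎

The degree bound in (b) is sharp. To show this, we take the requests used on an eight-leaf star in [1, Theorem 2] and split the centre of the star into three vertices.

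**Theorem 4.** For every deterministic algorithm for edge-disjoint paths and all integers $n\ge1$ and $0\le\ell\le n$, there is an instance on a tree of maximum degree 4 with

$$\mathrm{OPT}=3n+\ell,\qquad \eta=\ell,\qquad \mathrm{ALG}\le\mathrm{OPT}-2\eta .$$

*Proof.* Start with a path on vertices $u,v,w$, in this order. Attach leaves $6,7,8$ to $u$, leaves $1,2$ to $v$, and leaves $3,4,5$ to $w$. Write $ab$ for the path between leaves $a$ and $b$. Predict

$$12,\ 23,\ 34,\ 45,\ 67,\ 78.$$

If exactly these paths are requested, then $\eta=0$ and $\mathrm{OPT}=3$. Indeed, $12,34,67$ are edge-disjoint, and every predicted path uses the edge at leaf $2$, $4$ or $7$.

To *attack* this gadget, first request $23,34,67,78$. The algorithm rejects at least one of $67$ and $78$, so we can write $\{x,y\}=\{6,8\}$ with $7y$ rejected. It also rejects at least one of $23$ and $34$. Continue according to a row of the table that applies.

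| Rejected | Further requests | Four edge-disjoint requests | Errors |
|---|---|---|---|
| $34$ and $7y$ | $12,\ 5x$ | $12,\ 34,\ 5x,\ 7y$ | $45,\ 5x$ |
| $23$ and $7y$ | $45,\ 1x$ | $23,\ 45,\ 1x,\ 7y$ | $12,\ 1x$ |

In each row the two errors share an edge, so $\eta=1$. Also $\mathrm{OPT}=4$, since each request uses two of the eight leaf edges. In the first row, every request other than the two listed as rejected uses the edge at leaf $2$ or leaf $x$. In the second row, every such request uses the edge at leaf $4$ or leaf $x$. So $\mathrm{ALG}\le2$ in both rows.

Finally, take $n$ copies of the gadget, and join leaf 8 of each copy to leaf 1 of the next by a new edge. The resulting tree has maximum degree 4. Attack $\ell$ copies, request exactly the prediction in the others, and sum over the copies. ∎

The ratios $\ell/(3n+\ell)$ include every rational number in $[0,1/4]$, with $\mathrm{OPT}$ arbitrarily large. In this range, the ratio $1-2\gamma$ achieved on all graphs in [1, Theorem 1] is therefore already optimal on trees of maximum degree 4.

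## References

1. J. Boyar, L. M. Favrholdt, S. Kamali and K. S. Larsen. Online interval scheduling with predictions. arXiv:2302.13701. Preliminary version in *WADS 2023*, LNCS 14079, 193–207; journal version in *Journal of Computer and System Sciences* (2026), article 103795. Numbering and comparisons here refer to the arXiv version dated January 5, 2025.
2. C. Karavasilis. Interval selection with binary predictions. *IJCAI 2025*, 8527–8535. arXiv:2502.10314.
3. A. Antoniadis, A. Shahheidar, G. Shahkarami and A. Soltani. A switching framework for online interval scheduling with predictions. *AAAI 2026*. arXiv:2511.16194.
4. Z. Han. Online interval selection with binary predictions: optimal consistency and a continuous robustness tradeoff. arXiv:2610.37361, 2026.
5. F. Gavril. Algorithms for minimum coloring, maximum clique, minimum covering by cliques, and maximum independent set of a chordal graph. *SIAM Journal on Computing* 1 (1972), 180–187.
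6. M. C. Golumbic and R. E. Jamison. Edge and vertex intersection of paths in a tree. *Discrete Mathematics* 55 (1985), 151–159.
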